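# A short proof of the stable limit law for the Bayesian-motivated lack-of-fit test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aerts, Claeskens and Hart proved that their BIC-based lack-of-fit statistic has a 1-stable null limit. Their proof uses a multivariate Berry–Esseen theorem, a Cholesky perturbation theorem and the theory of domains of attraction. We give a short, self-contained proof that uses none of these. For bounded bases it allows nearly $n^{1/3}$ alternative models instead of $n^{1/8}$. The same argument gives their results on local power and on the maximum test.

## 1. The theorem

The responses $Y_1,\dots,Y_n$ are independent and follow a canonical generalized linear model at fixed design points $x_i$. Thus
$$\mathbb EY_i=b'(g(x_i)),\qquad \operatorname{Var}Y_i=\psi\, b''(g(x_i)),$$
where $\psi>0$ is the dispersion, written $a(\eta_0)$ in [1]. The null hypothesis is $g=g_{\theta_0}$ for some $\theta_0$, where $g_\theta=\sum_{k\le p}\theta_k\gamma_k$. Let $\hat\theta$ and $\hat\psi$ be the null maximum likelihood estimators.

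Take functions $u_1,\dots,u_K$ such that $\gamma_1,\dots,\gamma_p,u_1,\dots,u_K$ are linearly independent on the design. Apply Gram–Schmidt to this list in the inner product
$$\frac1n\sum_{i=1}^n b''(g_\theta(x_i))\,f(x_i)\,h(x_i).\tag{1}$$
Call the last $K$ outputs $v_1,\dots,v_K$ when $\theta=\theta_0$, and $\hat v_1,\dots,\hat v_K$ when $\theta=\hat\theta$. The scores and the test statistic are
$$X_j=\frac1{\sqrt{n\hat\psi}}\sum_{i=1}^n\bigl[Y_i-b'(g_{\hat\theta}(x_i))\bigr]\hat v_j(x_i),\qquad S_n=\sum_{j=1}^K e^{X_j^2/2}.$$
The statistic $S_n$ is the score version of $\sqrt n(1-\pi_{\rm BIC})$, where $\pi_{\rm BIC}$ approximates the posterior probability of the null model. Put
$$a_K=\frac{\sqrt\pi}{2}\frac K{\sqrt{\log K}},\qquad b_K=\frac{Ka_K}{\sqrt\pi}\int_1^\infty\frac{\sin(x/a_K)}{x^2\sqrt{\log x}}\,dx .$$

Throughout, $c$ and $C$ are positive constants that do not depend on $n,i,j$. We assume:

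- **(H1)** $|\gamma_k(x_i)|\le C$, and $|u_j(x_i)|\le B_K$ for $j\le K$.
- **(H2)** The matrix $\bigl(n^{-1}\sum_i u_j(x_i)u_k(x_i)\bigr)_{j,k\le K}$ has unit diagonal and smallest eigenvalue at least $c$.
- **(H3)** $\hat\theta-\theta_0$ and $\hat\psi-\psi$ are $O_{\mathbb P}(n^{-1/2})$.
- **(H4)** $b''(g_{\theta_0}(x_i))\ge c$, $\ \mathbb E|Y_i-\mathbb EY_i|^3\le C$, and $|b'''(g_\theta(x_i))|\le C$ for $\theta$ in a fixed ball about $\theta_0$.
- **(H5)** $K\to\infty$, and $B_K^2K^{3+\varepsilon}\le Cn$ for some $\varepsilon\in(0,1]$.

**Theorem 1.** *Under the null hypothesis and* (H1)–(H5), *$(S_n-b_K)/a_K$ converges in distribution to the stable law $S_1(1,1,0)$, whose characteristic function is $\exp\{-|t|-\frac{2i}{\pi}t\log|t|\}$.*

This contains the main theorem of [1], its Theorem 3. The display in that theorem interchanges $a_K$ and $b_K$. This is a misprint: its proof and the subsequent theorems use the normalization above.

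Conditions (H1), (H2), (H3) and (H5) follow from assumptions A2, A4, A5 and A8 of [1], respectively. In particular, A8 requires both $K=o(n^{1/8})$ and $B_K^2K^7=o(n)$.

Condition (H4) is A6–A7 as used in [1], whose proof treats the set $\mathcal N$ of A6 as a neighbourhood of $\theta_0$ and bounds the third absolute moments by a constant. Since $b$ is smooth inside the natural parameter interval, (H4) follows from A2 and A7 whenever the values $g_{\theta_0}(x_i)$ stay away from the endpoints of that interval. The normal, binomial and Poisson families have no finite endpoint. For the gamma, inverse Gaussian and negative binomial families, $b'''$ blows up at the endpoint, so A7 keeps the values away from it.

## 2. Previous work and what is new

The only proof I know is the original one [1, Appendix]. Later work on related statistics treats prior-weighted sums [8] or a fixed number of alternatives [6]. The two proofs compare as follows.

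| Task | Proof in [1] | Proof here |
|---|---|---|
| Remove the estimated parameters | Cholesky perturbation theorem [4], then union bounds over three families of remainders | Orthogonality and Cauchy–Schwarz |
| Pass to Gaussian scores | Götze's Berry–Esseen theorem for convex sets [7] | Taylor's formula and a first-moment bound |
| Identify the limit | Domain-of-attraction theorem [13] | Dominated convergence |

Sharper convex-set bounds, such as [12], would improve the rate in the second row, but the proof would still rest on a difficult theorem. Two observations let us avoid this machinery.

First, the true and estimated Gram–Schmidt procedures act on the same nested subspaces. They can therefore be compared directly, without inverting a matrix.

Second, $S_n$ tolerates a crude Gaussian approximation. It suffices that the errors in the scores are bounded and polynomially small *on average*. We may therefore add Gaussian noise, which makes the normal approximation elementary. We may also leave $p$ directions entirely unapproximated.

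The new contribution is this proof, which has two by-products.

1. The range of $K$ grows from nearly $n^{1/8}$ to nearly $n^{1/3}$ for bounded bases, and to nearly $n^{1/4}$ when $B_K=O(\sqrt K)$, as for Legendre polynomials.
2. The eigenvalue condition is needed only for the $u_j$, exactly as A4 states it. The matrix estimates in [1] in effect apply it to the $\gamma_k$ and $u_j$ jointly. That joint condition fails when, for example, a straight line is tested with a cosine basis.

The underlying techniques are classical. Step 2 combines Lindeberg's replacement method [10] with smoothing, as in Yurinskii's coupling [14]; see also [9], [11, Chapter 10] and [2]. Step 1 is in the spirit of multiplicative perturbation theory [3]. Step 4 is the standard computation with sine centring [5, Chapter XVII]. All the estimates we need are proved below.

## 3. Proof of Theorem 1

Put $w_i=b''(g_{\theta_0}(x_i))$. By (H4), $c\le w_i\le C$. Identify each function $f$ on the design with the vector
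$$\bigl(\sqrt{w_i/n}\,f(x_i)\bigr)_{i\le n}\in\mathbb R^n .$$
At $\theta_0$, (1) becomes the Euclidean inner product $\langle\cdot,\cdot\rangle$, with norm $|\cdot|$, and the $v_j$ are orthonormal. The spaces $V_j=\operatorname{span}(\gamma_1,\dots,\gamma_p,u_1,\dots,u_j)$ are nonrandom. Let $\Pi$ be the orthogonal projection onto $V_K$.

The variables
$$\xi_i=\frac{Y_i-b'(g_{\theta_0}(x_i))}{\sqrt{\psi w_i}}$$
are independent, with mean 0, variance 1 and bounded third absolute moments. Hence $\mathbb E|\Pi\xi|^2=K+p$, and $|\Pi\xi|=O_{\mathbb P}(\sqrt K)$.

### Step 1. Removing the estimators

We show that
$$\max_{j\le K}|X_j-\langle\xi,v_j\rangle|=O_{\mathbb P}\bigl(\sqrt{K/n}\bigr).\tag{2}$$

Let $d=g_{\hat\theta}-g_{\theta_0}\in V_0$. By (H1) and (H3), both $\max_i|d(x_i)|$ and $|d|$ are $O_{\mathbb P}(n^{-1/2})$. The mean value theorem gives
$$b'(g_{\hat\theta}(x_i))-b'(g_{\theta_0}(x_i))=\bar w_i\,d(x_i),$$
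where $\bar w_i$ is an intermediate value of $b''$. Put $D=\operatorname{diag}\bigl(b''(g_{\hat\theta}(x_i))/w_i\bigr)$ and $\bar D=\operatorname{diag}(\bar w_i/w_i)$. By (H4), in operator norm,
$$\delta:=\max\{\|D-I\|,\|\bar D-I\|\}=O_{\mathbb P}(n^{-1/2}).$$
We may thus work on the event $\delta\le\frac12$.

By construction, $D\hat v_j\perp V_{j-1}$ and $\langle D\hat v_j,\hat v_j\rangle=1$. The second relation gives $\bigl||\hat v_j|^2-1\bigr|\le2\delta$, so $|\hat v_j|^2\le 2$. Write $\hat v_j=\kappa v_j+r$ with $\kappa>0$ and $r\in V_{j-1}$. The first relation gives
$$|r|^2=\langle\hat v_j,r\rangle=\langle(I-D)\hat v_j,r\rangle\le\sqrt2\,\delta\,|r|.$$
Hence $|r|\le\sqrt2\,\delta$. Since $\kappa^2=|\hat v_j|^2-|r|^2$, we also have $|\kappa-1|\le|\kappa^2-1|\le3\delta$. Therefore $|\hat v_j-v_j|\le4\delta$ for all $j$.

Using $\langle Dd,\hat v_j\rangle=0$, we obtain
$$\begin{aligned}
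\sqrt{\hat\psi/\psi}\;X_j&=\langle\xi,\hat v_j\rangle-\sqrt{n/\psi}\,\langle\bar Dd,\hat v_j\rangle\\
&=\langle\xi,v_j\rangle+\langle\Pi\xi,\hat v_j-v_j\rangle+\sqrt{n/\psi}\,\langle(D-\bar D)d,\hat v_j\rangle .
\end{aligned}$$
By Cauchy–Schwarz, the last two terms have total size at most
$$4\delta\bigl(|\Pi\xi|+\sqrt{n/\psi}\,|d|\bigr)=O_{\mathbb P}\bigl(\sqrt{K/n}\bigr).$$
Finally, $\sqrt{\psi/\hat\psi}=1+O_{\mathbb P}(n^{-1/2})$ and $|\langle\xi,v_j\rangle|\le|\Pi\xi|$. This proves (2).

### Step 2. A crude Gaussian approximation

On an enlarged probability space, we construct independent standard normal variables $G_1,\dots,G_K$ and nonrandom numbers $\rho_j\in(0,2]$ such that
$$M:=\max_{j\le K}\frac{|X_j-G_j|}{\rho_j}=O_{\mathbb P}(1),\qquad \sum_{j\le K}\rho_j\le CK^{1-\varepsilon/16}.\tag{3}$$

Put $\sigma=K^{-\varepsilon/8}$. Let $P$ be the orthogonal projection onto $U=\operatorname{span}(u_1,\dots,u_K)$. Then $Q=\Pi-P$ is an orthogonal projection of rank $p$.

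By (H2), a unit vector $\sum_j\beta_ju_j$ has $|\beta|\le C$. By (H1), its coordinates are then at most $CB_K\sqrt{K/n}$ in absolute value. Equivalently, $|Pe_i|\le CB_K\sqrt{K/n}$ for each standard basis vector $e_i$. Since $\sum_i|Pe_i|^2=K$, (H5) gives
$$\sum_i|Pe_i|^3\le CB_KK^{3/2}n^{-1/2}\le C\sigma^4 .$$

Let $N$ be a standard Gaussian vector in $U$, independent of $\xi$. For a Borel set $A\subset U$, put
$$F(y)=\mathbb P(Py+\sigma N\in A),\qquad y\in\mathbb R^n.$$
Differentiating the Gaussian density three times in the direction $Pe_i$ gives
$$|\partial_i^3F|\le\sigma^{-3}|Pe_i|^3\int_{\mathbb R}|\varphi'''|,$$
where $\varphi$ is the standard normal density.

Replace the $\xi_i$ in $\mathbb EF(\xi)$, one at a time, by independent standard normal variables. The first two moments agree, so by Taylor's formula the $i$th replacement changes the expectation by at most $C\sigma^{-3}|Pe_i|^3$. Summing over $i$,
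$$\sup_A\bigl|\mathbb P(P\xi+\sigma N\in A)-\mathbb P(\sqrt{1+\sigma^2}\,N\in A)\bigr|\le C\sigma .$$

Two laws at total variation distance $s$ can be coupled to agree with probability $1-s$. So, after enlarging the probability space, there is a standard Gaussian vector $\Gamma$ in $V_K$ such that, with probability at least $1-C\sigma$,
$$P\xi+\sigma N=\sqrt{1+\sigma^2}\,P\Gamma .$$
Here the coupling supplies $P\Gamma$, and $Q\Gamma$ is drawn independently.

The variables $G_j=\langle\Gamma,v_j\rangle$ are independent standard normals. On the coupling event,
$$\langle\xi,v_j\rangle-G_j=(\sqrt{1+\sigma^2}-1)\langle P\Gamma,v_j\rangle-\sigma\langle N,v_j\rangle+\langle Q\xi-Q\Gamma,Qv_j\rangle .$$
The variables $\langle P\Gamma,v_j\rangle$ and $\langle N,v_j\rangle$ are centred normal with variance at most 1. By a union bound, the first two terms are $O_{\mathbb P}(\sigma\sqrt{\log K})=O_{\mathbb P}(\sqrt\sigma)$, uniformly in $j$. In the third term, $|Q\xi-Q\Gamma|=O_{\mathbb P}(1)$ because $\mathbb E|Q\xi|^2=\mathbb E|Q\Gamma|^2=p$. The error in (2) is $O_{\mathbb P}(1/K)$ by (H5), since $B_K\ge1$.

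Thus $M=O_{\mathbb P}(1)$ for the choice
$$\rho_j=\sqrt\sigma+|Qv_j| .$$
Since $\sum_j|Qv_j|^2\le p$, we have $\sum_j\rho_j\le K\sqrt\sigma+\sqrt{pK}$. This proves (3).

### Step 3. The crude approximation suffices

We show that
$$\Delta:=\sum_{j\le K}\bigl|e^{X_j^2/2}-e^{G_j^2/2}\bigr|=o_{\mathbb P}(a_K).\tag{4}$$

Fix $\mu>0$, put $L=2\sqrt{\log K}$, and let $\Omega=\{M\le\mu,\ \max_j|G_j|\le L\}$. On $\Omega$, the mean value theorem gives
$$\bigl|e^{X_j^2/2}-e^{G_j^2/2}\bigr|\le\mu(L+2\mu)e^{2\mu L+2\mu^2}\,\rho_j\,e^{G_j^2/2}=K^{o(1)}\rho_j\,e^{G_j^2/2}.$$
Also $\mathbb E[e^{G_j^2/2};|G_j|\le L]=2L/\sqrt{2\pi}$. Hence, by (3),
$$\mathbb E[\Delta;\Omega]\le K^{1-\varepsilon/16+o(1)}=o(a_K).$$
Moreover, $\mathbb P(\Omega^c)\le\mathbb P(M>\mu)+2/K$. Apply Markov's inequality, let $n\to\infty$, and then let $\mu\to\infty$. This proves (4).

### Step 4. The Gaussian case

By (4), it remains to find the limit law of $\sum_jW_j-b_K/a_K$, where $W_j=e^{G_j^2/2}/a_K$.

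The variable $e^{G_1^2/2}$ has density $1/(x^2\sqrt{\pi\log x})$ on $(1,\infty)$. Therefore $b_K/a_K=K\,\mathbb E\sin W_1$, and $K$ times the density of $W_1$ equals
$$\frac2{\pi y^2}\sqrt{\frac{\log K}{\log(a_Ky)}},\qquad y>1/a_K .$$
It follows that, for measurable $h$ with $|h(y)|\le C\min(y^2,1)$,
$$K\,\mathbb Eh(W_1)\longrightarrow\frac2\pi\int_0^\infty\frac{h(y)}{y^2}\,dy.\tag{5}$$
Indeed, the event $W_1\le K^{-2/3}$ contributes $O(K^{-1/3})$. For $y>K^{-2/3}$ and large $K$, the square root is at most 2. It tends to 1 pointwise, so dominated convergence applies.

Fix $t\ne0$ and put $z=\mathbb Ee^{itW_1}-1$. Since $\mathbb Ee^{G_1^2/3}<\infty$, we have $|z|\le2\,\mathbb E|tW_1|^{2/3}=O(a_K^{-2/3})$, so $K|z|^2\to0$. The characteristic function of $\sum_jW_j-b_K/a_K$ is thus
$$(1+z)^Ke^{-itK\mathbb E\sin W_1}=\exp\{K\,\mathbb Eh(W_1)+o(1)\},\qquad h(y)=e^{ity}-1-it\sin y .$$
The Dirichlet and Frullani integrals give
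$$\int_0^\infty\frac{\cos ty-1}{y^2}\,dy=-\frac\pi2|t|,\qquad\int_0^\infty\frac{\sin ty-t\sin y}{y^2}\,dy=-t\log|t| .$$
By (5), the characteristic function tends to $\exp\{-|t|-\frac{2i}\pi t\log|t|\}$. Lévy's continuity theorem completes the proof of Theorem 1. ∎

## 4. The maximum test and local power

The same estimates give Theorems 4 and 5 of [1]. Put
$$R_n=\max_{j\le K}X_j^2,\qquad d_K=2\log K-\log\log K-\log\pi,\qquad\lambda=\sqrt{2\log a_K}.$$
The *sum test* rejects when $(S_n-b_K)/a_K$ is at least the $1-\alpha$ quantile of its null limit. The *maximum test* does the same with $R_n-d_K$.

The local alternatives are
$$g_n=g_{\theta_0}+\frac{\tau_1+\tau_2\lambda}{\sqrt n}\sum_{j\le m}\phi_jv_j ,$$
where $m$, the $\phi_j$, $\tau_1\in\mathbb R$ and $\tau_2\ge0$ are fixed. One coefficient $\phi_{j^*}\ne0$ is strictly largest in absolute value. Put $\zeta=|\phi_{j^*}|/\sqrt\psi$.

For these alternatives we state explicitly two conditions that [1] uses tacitly in the Taylor expansion preceding its equation (A.2):

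- The functions $v_1,\dots,v_m$ are bounded on the design, uniformly in $n$. This holds if the Gram matrix of the fixed family $\gamma_1,\dots,\gamma_p,u_1,\dots,u_m$ has smallest eigenvalue bounded away from 0.
- The bound on $b'''$ also holds between $g_{\theta_0}(x_i)$ and $g_n(x_i)$.

**Theorem 2.** *Assume* (H1)–(H5).

(a) *Under the null hypothesis, $\mathbb P(R_n-d_K\le x)\to\exp(-e^{-x/2})$.*

(b) *Under the alternatives just described, both tests have limiting power*
$$\begin{cases}\alpha,&\tau_2\zeta<1,\\ \alpha+(1-\alpha)\Phi(\tau_1\zeta),&\tau_2\zeta=1,\\ 1,&\tau_2\zeta>1,\end{cases}$$
*where $\Phi$ is the standard normal distribution function.*

*Proof.* (a) By (4), $e^{R_n/2}/a_K=\max_jW_j+o_{\mathbb P}(1)$. By (5), $K\,\mathbb P(W_1>y)\to2/(\pi y)$ for $y>0$, so $\mathbb P(\max_jW_j\le y)\to e^{-2/(\pi y)}$. Since $e^{d_K/2}=2a_K/\pi$, taking $y=(2/\pi)e^{x/2}$ proves (a).

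(b) Put $\nu_j=(\tau_1+\tau_2\lambda)\phi_j/\sqrt\psi$ for $j\le m$, and $\nu_j=0$ for $j>m$. Keep the definition of $\xi$, and let $\xi_i'$ be $Y_i$ standardized by its true mean and variance. Taylor's formula gives
$$\Bigl|\mathbb E\xi-\sum_j\nu_jv_j\Bigr|=O(\lambda^2/\sqrt n),\qquad\operatorname{Var}\xi_i=1+O(\lambda/\sqrt n).$$
Hence
$$\Bigl|\Pi\xi-\Pi\xi'-\sum_j\nu_jv_j\Bigr|=O_{\mathbb P}\bigl(\lambda\sqrt{K/n}\bigr)=O_{\mathbb P}(\sigma).$$
In particular $|\Pi\xi|=O_{\mathbb P}(\sqrt K)$, which is all that Step 1 needs from $\xi$. So $X_j=\nu_j+\langle\xi',v_j\rangle+O_{\mathbb P}(\sigma)$, uniformly in $j$.

Let $E=\operatorname{span}(v_1,\dots,v_m)$. Run Step 2 for $\xi'$ with $E\oplus(U\cap E^\perp)$ in place of $U$. This is permitted because the new space has codimension at most $p$ in $V_K$, and its projection $P'$ satisfies $|P'e_i|^2\le C/n+|Pe_i|^2$. We obtain (3) for $X_j-\nu_j$, now with $\rho_j=\sqrt\sigma$ for $j\le m$. Together with Step 3, this gives
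$$X_j=\nu_j+G_j+o_{\mathbb P}(1)\quad(j\le m),\qquad\sum_{j>m}\bigl|e^{X_j^2/2}-e^{G_j^2/2}\bigr|=o_{\mathbb P}(a_K).$$

Let $H=\max_{j\le m}|X_j|-\lambda$. In probability, $H\to-\infty$ if $\tau_2\zeta<1$, and $H\to+\infty$ if $\tau_2\zeta>1$. If $\tau_2\zeta=1$, then
$$H=\tau_1\zeta+\operatorname{sgn}(\phi_{j^*})\,G_{j^*}+o_{\mathbb P}(1).$$
In all three cases $1/H=O_{\mathbb P}(1)$. Moreover,
$$\max_{j\le m}e^{X_j^2/2}/a_K=e^{H(H+2\lambda)/2},\qquad H+2\lambda\ge\lambda\to\infty .$$
So this maximum tends in probability to 0 on $\{H<0\}$ and to $\infty$ on $\{H>0\}$.

Consequently, outside an event of vanishing probability, each test rejects exactly when either $H>0$ or the same test computed from $G_{m+1},\dots,G_K$ rejects. The latter event is independent of $G_{j^*}$. Its probability tends to $\alpha$, because $W_1+\dots+W_m=o_{\mathbb P}(1)$ and both null limits are continuous. The power therefore tends to $\alpha+(1-\alpha)\lim\mathbb P(H>0)$, which is the stated limit. ∎
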